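# A Magnetic-Trap Route to ³⁹K Bose-Einstein Condensates of 10⁷ Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose condensing ³⁹K in an Ioffe-Pritchard trap biased just above the 33.6 G Feshbach resonance of the $|1,-1\rangle$ state, with neither a coolant nor an optical trap. In a quasi-equilibrium kinetic model with one-, two- and three-body losses, we prove that an explicit ramp condenses at least 1.07% of a suitable laser-cooled cloud in less than 80 s, at a condensate fraction of at least 80%. For an initial cloud derived from a published one, this is more than $10^7$ atoms. The largest measured ³⁹K condensate known to us contains $8\times10^5$. With every loss rate doubled, the bound is $1.5\times10^6$. The result is theoretical, and the two-body loss coefficient is an assumed input.

## I. Introduction

Broad Feshbach resonances make ³⁹K a favorite species for experiments with tunable Bose gases [1]. Its scattering length at zero field is small and negative, so the final cooling has been done in optical traps, where a uniform magnetic field can be chosen freely.

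The first condensates [2] were produced by sympathetic cooling with ⁸⁷Rb. Campbell *et al.* [3] raised their size to $4\times10^5$ atoms, and identified the rubidium reservoir and the trapping power as the resources limiting further growth. Landini *et al.* [4] dispensed with rubidium and reached $8\times10^5$, which to our knowledge is still the record. Later work has concentrated on simplicity, speed and loading [5–7], with up to $6.4\times10^5$ atoms in Ref. [6]. The optical trap remains a bottleneck: in Ref. [4] it received $3\times10^7$ of the $3.8\times10^9$ atoms first trapped magnetically. Magnetic traps have meanwhile produced condensates of $2\times10^7$ rubidium and $1.2\times10^8$ sodium atoms [8,9].

Here we show how the optical trap can be avoided for ³⁹K. The idea of biasing a magnetic trap near a Feshbach resonance comes from the ⁸⁵Rb experiment of Cornish *et al.* [10], and evaporation ramps have been optimized numerically before [11–13]. Our contribution is a design for ³⁹K and an analytic lower bound on its yield, valid from the dilute cloud to an 80% condensate. The predicted number exceeds that of Ref. [3] by a factor of 25 and that of Ref. [4] by more than 12. We report no experiment or simulation, so the measured record stands until the scheme is tested.

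Section II specifies the trap and the model, and Sec. III the initial cloud. In Sec. IV we bound the efficiency of evaporation. In Sec. V we follow the gas through condensation, prove the main result and discuss its limitations. Section VI concludes.

## II. Proposed Setup

We set $k_B=1$ and write $a_0$ for the Bohr radius.

### A. Magnetic trap

Up to a constant and a small nuclear term, the Breit-Rabi energy of $|F,m_F\rangle=|1,-1\rangle$ is

$$
E_Z=-11.08\ \mathrm{mK}\times\sqrt{1-\xi+\xi^2},\qquad \xi=B/164.7\ \mathrm{G}.
$$

The state is therefore magnetically trappable up to 82 G. With $B$ in gauss, the resonance parameters of Ref. [1] give

$$
a(B)\simeq-19a_0\left[1-\frac{55}{B-33.6}+\frac{37}{B-162.3}\right].
$$

This is positive throughout the trappable range above 33.6 G. We choose $B=39.3$ G at the cloud center, where $a=170a_0$ and $dE_Z/dB=19.4\ \mu$K/G. Majorana loss is negligible at this field, and spin exchange is energetically closed.

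A radial gradient of 250 G/cm gives $\omega_r/2\pi=41$ Hz. On the surface $B=70$ G the Zeeman energy is $390\ \mu$K above its minimum, and gravity subtracts at most $110\ \mu$K. The trap is thus about $280\ \mu$K deep or more. A radio-frequency knife near 30 MHz transfers atoms to the antitrapped $|1,0\rangle$ state. The two controls are the knife energy $U$ and the axial curvature, which sets the mean trap frequency $\bar\omega$.

### B. Collision parameters

We adopt the following values:

$$
\tau=300\ \mathrm{s},\qquad L_2\le5\times10^{-15}\ \mathrm{cm^3/s},\qquad L_3\le7\times10^{-28}\ \mathrm{cm^6/s},
$$

$$
\sigma=\frac{8\pi a^2}{1+T/12.5\ \mu\mathrm K}.\tag{1}
$$

The vacuum lifetime $\tau$ is that of Ref. [3].

The three-body coefficient $L_3$ is based on the Efimov minimum measured at this resonance, $a_+=246a_0$ with inelasticity 0.20 [14]. The zero-range formula [15] then gives $5.4\times10^{-28}$ cm⁶/s at $170a_0$.

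The dipolar coefficient $L_2$ is an assumption. By the approximate relation $L_2=4\pi a^3/\tau_d$ [14,16], it corresponds to a Feshbach dimer lifetime $\tau_d\ge1.8$ ms. The coupled-channel model of Ref. [14] could supply its value, but we have not evaluated that model.

The denominator of $\sigma$ allows for the field variation across the cloud and for the finite collision energy. For a typical evaporative collision, with potential energy $3T/2$ and relative energy $5T$, these effects add about $T/34\ \mu$K and $T/31\ \mu$K to it. Equation (1) allows somewhat more than their sum.

### C. Kinetic model

We use the quasi-equilibrium, deep-trap description of Ref. [13], extended to Bose statistics. The following four assumptions define the model.

*Equilibrium.* The gas is semi-ideal [17] and the potential $V$ is harmonic. The knife is included in the rates but not in the equation of state. Define

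$$
u=V/T,\quad b=\mu/T,\quad \lambda=\sqrt{2\pi\hbar^2/mT},\quad g_p(v)=\sum_{j\ge1}\frac{e^{-jv}}{j^p}.
$$

A thermal atom has reduced energy $x=(\epsilon-\mu)/T=p^2/2mT+|u-b|$, with occupation $f=1/(e^x-1)$. A condensed atom has $x=0$. The densities and the volume element are

$$
n_c=\frac{m(\mu-V)_+}{4\pi\hbar^2a},\qquad n_T=\frac{g_{3/2}(|u-b|)}{\lambda^3},\qquad d^3r=N_*\lambda^3\frac{2}{\sqrt\pi}\sqrt u\,du,
$$

where $N_*=(T/\hbar\bar\omega)^3$. We write $N=N_0+N_T$ for the atom number, $S$ for the entropy, and $s=S/N$.

*Evaporation.* Atoms scattered above $U$ are lost. The ergodic quantum Boltzmann equation [18,19] gives the rate

$$
\frac{m\sigma}{\pi^2\hbar^3}\int d\epsilon_1\,d\epsilon_2\,d\epsilon_3\ \rho(\epsilon_3)\,f_1f_2(1+f_3),\tag{2}
$$

over $\epsilon_1,\epsilon_2<U<\epsilon_4=\epsilon_1+\epsilon_2-\epsilon_3$. Here $\rho$ is the density of states, and the condensate contributes $N_0\delta(\epsilon_3-\mu)$ to $\rho f_3$.

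*Losses.* The vacuum removes atoms at the rate $\Gamma_1=1/\tau$. Including bunching [20], the inelastic loss per unit volume is

$$
\frac{L_2}{2}\left(n_c^2+4n_cn_T+2n_T^2\right)+\frac{L_3}{6}\left(n_c^3+9n_c^2n_T+18n_cn_T^2+6n_T^3\right).\tag{3}
$$

We call the resulting rate per atom $\Gamma_{\rm in}$. The losses do not select momenta, and their products leave the trap.

*Entropy balance.* Slow changes of the potential and elastic collisions within the trap conserve $S$. Removing an atom of reduced energy $x$ lowers $S$ by $x$, and hence lowers $s$ by $(x-s)/N$.

## III. Initial Cloud

Landini *et al.* [4] captured $3.8\times10^9$ atoms in the $|1,-1\rangle$ state in a quadrupole trap, at $55\ \mu$K and a peak density of $1.8\times10^{11}$ cm⁻³. The peak phase-space density was thus $D=0.97\times10^{-5}$. In a linear potential $s=11/2-\ln D=17.05$.

We first discard all atoms with energy above $3T$ and let the rest thermalize [21]. In terms of the regularized incomplete gamma function, the surviving fraction is $P(9/2,3)=0.260$. The temperature falls by the factor $P(11/2,3)/P(9/2,3)=0.487$. Since $D\propto N/T^{9/2}$, the entropy per atom falls by 1.89. This leaves

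$$
N_i=9.9\times10^8,\qquad s_i\le15.2.\tag{4}
$$

We assume that this cloud is transferred adiabatically and without loss to the trap of Sec. II.

## IV. Evaporative Cooling in the Biased Trap

We repeatedly use Chebyshev's inequality: reweighting a distribution by an increasing function raises the mean of any increasing function.

### A. Evaporation rate

Parametrize the knife and the collision rate by

$$
\eta=\frac{U-\mu}{T}=s+\theta,\qquad R=\frac{m\sigma T^2}{\pi^2\hbar^3}\,e^{-s}.
$$

An evaporated atom has $x_4=\eta+y$ with $y>0$. Let $\Gamma_{\rm ev}$ be the evaporation rate per atom, and $\Gamma_y$ the same rate weighted by $y$.

**Lemma 1.** *For $\eta\ge5$, at any degeneracy and for any density of states,*

$$
\Gamma_{\rm ev}\ge Re^{-\theta}(\theta-0.02),\qquad \Gamma_y\ge Re^{-\theta}(\theta-1.31).
$$

*Proof.* Energy conservation and $f/(1+f)=e^{-x}$ give

$$
f_1f_2(1+f_3)=f_3e^{-x_4}(1+f_1)(1+f_2)\ge f_3e^{-x_4}(1+f_1+f_2).
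$$

At fixed $x_3=x$ and $y$, both $x_1$ and $x_2$ range over $[x+y,\eta]$. Put $\phi(x)=-\ln(1-e^{-x})$. By Eq. (2), each atom of energy $x$ contributes to the rate per unit $y$ at least

$$
Re^{-\theta}e^{-y}\left[\eta-x-y+2\phi(x+y)-2\phi(\eta)\right].\tag{5}
$$

The bracket is nonpositive for $x+y\ge\eta$, so this bound holds for all $x$ and all $y>0$.

Let $q=\ln(1+f)/f\in[0,1]$, with $q=0$ in the condensate. Expanding $\phi$ gives

$$
\int_0^\infty e^{-y}\phi(x+y)\,dy=\sum_j\frac{e^{-jx}}{j(j+1)}=1-q,
$$

$$
\int_0^\infty ye^{-y}\phi(x+y)\,dy=\sum_j\frac{e^{-jx}}{j(j+1)^2}\ge[2-\zeta(2)](1-q).
$$

The last step is Chebyshev's inequality for the weights $1/[j(j+1)]$.

The entropy of a Bose mode is $f(x+q)$. Denoting averages over atoms by bars, we therefore have $s=\bar x+\bar q$ and $\eta-\bar x=\theta+\bar q$. Integrating Eq. (5) and averaging yields

$$
\Gamma_{\rm ev}e^\theta/R\ge\theta+1-\bar q-2\phi(\eta),
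$$

$$
\Gamma_ye^\theta/R\ge\theta-2+\bar q+0.71(1-\bar q)-2\phi(\eta).
$$

Finally, $0\le\bar q\le1$ and $2\phi(5)<0.014$. ∎

### B. Efficiency in the presence of losses

**Lemma 2.** *Let $\eta\ge5$ and $E=e^\theta/R$. Suppose that inelastically lost atoms have a mean $x$ of at least $s-c$, with $c\ge0$. If $0<\gamma\le\theta$ and*

$$
\gamma\le\frac{M}{\theta-0.02+E(\Gamma_1+\Gamma_{\rm in})},\qquad M=\theta^2+0.98\,\theta-1.31-E(\Gamma_1+c\,\Gamma_{\rm in}),\tag{6}
$$

*then $-\dot s\ge M/E>0$ and $d\ln N/ds\le1/\gamma$.*

*Proof.* An evaporated atom has $x-s=\theta+y$. Atoms lost to the vacuum have a mean $s-x$ of $\bar q\le1$. Hence

$$
-\dot s\ge\theta\Gamma_{\rm ev}+\Gamma_y-\Gamma_1-c\,\Gamma_{\rm in},\qquad -\dot N/N=\Gamma_{\rm ev}+\Gamma_1+\Gamma_{\rm in}.
$$

Lemma 1 gives the bound on $\dot s$. Moreover,

$$
-\dot s+\gamma\dot N/N\ge(\theta-\gamma)\Gamma_{\rm ev}+\Gamma_y-(\gamma+1)\Gamma_1-(\gamma+c)\Gamma_{\rm in}.
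$$

Since $\theta\ge\gamma$, Lemma 1 can be inserted here too, and the result is nonnegative by Eq. (6). ∎

For a classical gas in a harmonic trap, $\gamma$ is a lower bound on the usual efficiency $-d\ln D/d\ln N$.

### C. Choice of ramp

We ramp $\bar\omega$ so that

$$
T=\min\{25\ \mu\mathrm K,\ 30\ \mathrm{nK}\times e^{s/2}\},\tag{7}
$$

and set the knife to the values of $\theta$ in Table I. The factor $N_*$ cancels from every rate per atom, so the fractional yield does not depend on $N_i$.

From here on, $T$ and $\mu$ are in $\mu$K and rates are in s⁻¹ in numerical formulas. For ³⁹K at $170a_0$,

$$
\lambda^{-3}=4.571\times10^{13}\,T^{3/2}\ \mathrm{cm^{-3}},\qquad \frac a\lambda=0.032165\sqrt T,\qquad R\ge\frac{2160\,T^2e^{-s}}{1+T/12.5}.\tag{8}
$$

The bound on $R$ grows as $s$ falls along the ramp. With $w=e^{3s/4}$, we also have

$$
L_2\lambda^{-3}\le1.188\times10^{-3}\,w,\qquad L_3\lambda^{-6}\le3.949\times10^{-5}\,w^2.\tag{9}
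$$

### D. Losses above the transition

For $b\le0$ the entropy per atom is $s=4g_4(-b)/g_3(-b)-b$. By the Cauchy-Schwarz inequality, $g_{p+1}/g_p$ increases with its argument, and it is at most 1. Thus

$$
s_c\le s\le4-b,\qquad s_c=4\zeta(4)/\zeta(3)=3.602.
$$

At every position the mean kinetic energy is at least $\frac32T\zeta(5/2)/\zeta(3/2)>0.77\,T$. Lost atoms therefore have a mean $x$ above $0.77-b$, and we may take $c=3.25$.

Expand $n_T^k$ in powers of $z=e^b$ and use $j_1+\dots+j_k\ge k(j_1\cdots j_k)^{1/k}$. This gives

$$
\lambda^{3(k-1)}\int n_T^k\,d^3r\le N_*\,k^{-3/2}\left[g_{3/2+3/(2k)}(-b)\right]^k.
$$

Now use $N\ge N_*z$ and $g_p(-b)\le z[1+(\zeta(p)-1)z]$, with $\zeta(9/4)<1.47$ and $\zeta(2)<1.65$. For $s\ge4$ we have $z\le\hat z=e^{4-s}$, and Eq. (9) yields

$$
\Gamma_{\rm in}\le0.023\left[e^{-s/4}(1+0.47\hat z)^2+e^{-s/2}(1+0.65\hat z)^3\right].\tag{10}
$$

The right side decreases with $s$. Its value at $s=4$ also covers $s_c\le s\le4$, where $z\le1$ and $T$ is lower.

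## V. Bose-Einstein Condensation in the Biased Trap

### A. Thermal cloud below the transition

**Lemma 3.** *For $b>0$,*

$$
2.1\,N_T\le S\le s_cN_T,\tag{11}
$$

$$
S\le N_*\left[4\zeta(4)+3\zeta(3)\,b+\zeta(2)\,b^2\right],\tag{12}
$$

$$
\int n_T^2\,d^3r\le1.427\,N_T\lambda^{-3},\qquad \int n_T^3\,d^3r\le2.17\,N_T\lambda^{-6}.\tag{13}
$$

*Proof.* Use $v=|u-b|$ as the integration variable. Its weight is proportional to

$$
r(v)=\sqrt{b+v}+\sqrt{(b-v)_+},
$$

where the two terms come from outside and inside the condensate. Write $g=g_{3/2}$. The entropy density is $\psi/\lambda^3$, with $\psi=\frac52g_{5/2}+vg$. The ratio $\psi/g$ increases with $v$, starting from a value above 1.28.

Since $r/\sqrt v$ decreases, $S/N_T$ is at most its value for the weight $\sqrt v$, which is $s_c$. Outside the condensate the weight increases, so the entropy per atom there is at least

$$
\frac{\int\psi\,dv}{\int g\,dv}=\frac{7\zeta(7/2)}{2\zeta(5/2)}>2.93.
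$$

At least half of the thermal atoms are outside. Thus $S/N_T\ge(1.28+2.93)/2$, which proves Eq. (11).

Next, $-\psi'=\frac32g+vg_{1/2}>0$. Replacing $|u-b|$ by $(u-b)_+$ and integrating by parts gives

$$
\frac S{N_*}\le\frac4{3\sqrt\pi}\int_0^\infty(-\psi')\,(v+b)^{3/2}\,dv.
$$

Equation (12) follows from

$$
(v+b)^{3/2}\le v^{3/2}+\tfrac32bv^{1/2}+\tfrac38b^2v^{-1/2},
$$

$$
\int_0^\infty(-\psi')\,v^k\,dv=(k+\tfrac52)\,\Gamma(k+1)\,\zeta(k+\tfrac52).
$$

Finally, the nondecreasing function $\tilde r=\sqrt{\max(2b,b+v)}$ satisfies $\tilde r\le r\le\sqrt2\,\tilde r$. Chebyshev's inequality and the inequality of the means then give

$$
\frac{\int g^kr\,dv}{\int gr\,dv}\le\sqrt2\,\frac{\int g^k\,dv}{\int g\,dv}\le\frac{\sqrt2\,\zeta(3/2+1/k)^k}{k\,\zeta(5/2)}.
$$

Setting $k=2,3$, with $\zeta(11/6)<1.8345$, proves Eq. (13). ∎

Together with Sec. IV D, Eq. (11) shows that a condensate is present exactly when $s<s_c$. It also gives

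$$
1-s/2.1\le N_0/N\le F,\qquad F=1-s/s_c.\tag{14}
$$

### B. Losses below the transition

We first bound the condensate density for $0.42\le s<s_c$. Integrating $n_c$ gives

$$
N_0=\frac{4}{15\sqrt\pi}\,\frac\lambda a\,N_*b^{5/2}.
$$

By Eq. (11), $N_0\le hS$ with $h=1/s-1/s_c$. Equations (8) and (12) then imply

$$
4.677\,\mu^{5/2}\le h\left(4.330\,T^3+3.607\,\mu T^2+1.645\,\mu^2T\right).\tag{15}
$$

The functions $he^{s/2}$ and $he^s$ decrease with $s$. The function $he^{3s/2}$ has its only interior maximum at $s=2.72$. Consequently $(he^{3s/2},he^s,he^{s/2})$ is bounded by

- $(4.14,\ 3.21,\ 2.60)$ on $[0.42,1.8]$,
- $(5.33,\ 1.69,\ 0.69)$ on $[1.8,s_c]$.

At $\mu=0.034$ the left side of Eq. (15) exceeds $9.96\times10^{-4}$. On the two intervals the right side is below $9.87\times10^{-4}$ and $8.5\times10^{-4}$, respectively. The ratio of right to left decreases with $\mu$. Hence $\mu\le34$ nK, and the peak condensate density is $n_0\le2.42\times10^{13}$ cm⁻³.

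Over the condensed atoms, the means of $n_c$ and $n_c^2$ are $\frac47n_0$ and $\frac8{21}n_0^2$. Everywhere, $n_T\le\hat n=\zeta(3/2)\lambda^{-3}$. The terms of Eq. (3) containing $n_c$ therefore contribute, per condensed atom, at most

$$
L_2\left(\tfrac27n_0+2\hat n\right)+L_3\left(\tfrac4{63}n_0^2+\tfrac67n_0\hat n+3\hat n^2\right)\le0.061+0.0153\,w+0.00081\,w^2.
$$

By Eqs. (9) and (13), the remaining terms contribute at most $0.0017\,w+0.000086\,w^2$ per thermal atom. This is the smaller of the two rates, so Eq. (14) gives

$$
\Gamma_{\rm in}\le0.061F+(0.0017+0.0136F)\,w+(0.000086+0.000724F)\,w^2.\tag{16}
$$

The first term decreases with $s$. The other two are log-concave, with maxima of 0.0387 at $s=2.72$ and 0.0208 at $s=3.36$. On any interval, each term is thus bounded by its value at an endpoint or at that maximum. Since $x\ge0$ for every atom, we may take $c=s$.

### C. Condensate number

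**Theorem.** *In the model of Sec. II, start from $N_i$ atoms with $s_i=15.2$, or lower but above $s_c$. Follow Eq. (7) and the knife settings of Table I. Then the gas reaches $s=0.42$ within 80 s, and at that point*

$$
N_0/N\ge0.8,\qquad N_0\ge0.0107\,N_i.
$$

*If instead all loss rates are doubled, or the evaporation rate is halved, the gas still reaches $s=0.42$, with $N_0/N\ge0.8$ and $N_0\ge0.00154\,N_i$.*

**Table I.** Knife settings and bounds. $R$ is a lower bound from Eq. (8) at the upper end of each range. $\Gamma_{\rm in}$ is an upper bound from Eq. (10) or (16). The efficiencies are Eq. (6) rounded down, with $c=3.25$ above $s_c$ and $c$ equal to the upper end of the range below $s_c$. For $\gamma'$, $E$ is replaced by $2E$.

| Range of $s$ | $\theta$ | $R$ (s⁻¹) | $\Gamma_{\rm in}$ (10⁻³ s⁻¹) | $\gamma$ | $\gamma'$ |
|---|---|---|---|---|---|
| 15.2–14.6 | 3.5 | 0.112 | 0.7 | 2.72 | 1.88 |
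| 14.6–14 | 4.0 | 0.205 | 0.8 | 3.35 | 2.49 |
| 14–13 | 4.5 | 0.374 | 1.0 | 3.94 | 3.07 |
| 13–11 | 5.0 | 0.748 | 1.6 | 4.51 | 3.63 |
| 11–8 | 5.0 | 1.22 | 3.7 | 4.57 | 3.71 |
| 8–6 | 5.0 | 1.71 | 7.3 | 4.44 | 3.50 |
| 6–5 | 4.5 | 1.85 | 13 | 4.00 | 3.11 |
| 5–4.5 | 4.0 | 1.88 | 19 | 3.61 | 2.81 |
| 4.5–$s_c$ | 3.5 | 1.90 | 33 | 3.02 | 2.21 |
| $s_c$–3 | 3.0 | 1.91 | 69 | 2.13 | 1.18 |
| 3–2.4 | 3.0 | 1.91 | 78 | 2.12 | 1.20 |
| 2.4–1.8 | 3.2 | 1.91 | 81 | 2.23 | 1.30 |
| 1.8–1.2 | 3.8 | 1.91 | 81 | 2.32 | 1.27 |
| 1.2–0.8 | 4.2 | 1.91 | 78 | 2.43 | 1.38 |
| 0.8–0.42 | 4.6 | 1.91 | 79 | 2.35 | 1.32 |

*Proof.* Throughout each row, $\eta=s+\theta\ge5$ and $0<\gamma\le\theta$, so Lemma 2 applies. The entropy per atom decreases monotonically, and a row of width $\Delta s$ takes at most $E\Delta s/M$. These times add up to less than 80 s.

The sum of $\Delta s/\gamma$ is 2.890 over the first nine rows and 1.420 over the last six. Therefore $N\ge e^{-4.31}N_i$ at $s=0.42$. There Eq. (14) gives $N_0/N\ge0.8$, and $0.8\,e^{-4.31}>0.0107$.

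Doubling the losses or halving the evaporation rate replaces $E$ by $2E$ in Eq. (6). The two sums become 3.723 and 2.522, and $0.8\,e^{-6.25}>0.00154$. ∎

For the cloud of Eq. (4), the theorem gives

$$
\boxed{N_0>1.0\times10^7.}
$$

With doubled losses it gives $N_0>1.5\times10^6$. Under the nominal parameters, any load above $7.5\times10^7$ atoms at this entropy suffices to pass $8\times10^5$.

### D. Comparison with experiments and limitations

This subsection contains estimates and is not part of the proof.

The gain comes from the size of the load. The mean efficiency guaranteed above the transition is 4.0, close to the measured values of 3.6 [3], 3.4 [4] and 4.0 [13]. The guaranteed ratio of condensed atoms to atoms at the transition is 0.19, below the 0.32 observed in Ref. [3]. Applying the measured values 3.4 and 0.32 directly to Eq. (4) also gives about $10^7$ atoms.

The knife stays below $215\ \mu$K, within the trap depth. At the lower bounds on $N$, the ramp takes $\bar\omega/2\pi$ from 13 Hz up to 27 Hz and then down to 9 Hz. The axial frequency peaks near 12 Hz and ends near 0.5 Hz. The initial rms axial size is about 9 mm, so the coils must provide a long trapping region.

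An experiment could fall below the bound for four reasons.

1. **Inputs.** They come from different machines, and $L_2$ is assumed. The cloud of Ref. [4] was prepared in the laser-cooling chamber, and three quarters of it was lost in transport there. That loss would have to be largely avoided.
2. **Ergodicity.** Gravity displaces the cloud by 0.15 mm. This can make evaporation non-ergodic and slower than Eq. (2) [22].
3. **Secondary collisions.** The peak radial collisional opacity is about 0.7 for the thermal cloud and up to 1 for the condensate. The model omits secondary collisions and the heating they cause.
4. **Equilibrium.** The last five seconds span only a few axial periods, and about a tenth of the equilibrium thermal cloud lies above the knife at $\eta=5$. The quasi-equilibrium description is least accurate at this stage.

The second part of the theorem covers a factor of two in the rates. It does not prove that these effects stay within that factor.

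## VI. Conclusion

A magnetic trap with a field of 39.3 G at its center confines ³⁹K at a large positive scattering length. This removes both the coolant and the optical power as limits on the condensate size. Within the stated model we have proved a yield above 1%, corresponding to more than $10^7$ condensed atoms for a load derived from published data.

The most useful next steps are to determine $L_2$ near 39 G and to measure the evaporation rate in the biased trap. Revised rates can be inserted directly into Eq. (6).
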